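\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Forbidden subgraphs and the Moser ring\\ for large point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no finite list of forbidden subgraphs can prove the Spencer--Szemer\'edi--Trotter bound $O(n^{4/3})$ for the unit distance problem.
For every $k\geq4$, there are graphs with $n$ vertices and $\Omega_k(n^{4/3+4/(9k-12)})$ edges in which any $k$ vertices induce a unit-distance graph.
The same obstruction applies to the Szemer\'edi--Trotter theorem.
We also show that the number of minimal forbidden subgraphs grows superexponentially.

On the side of constructions, we determine the maximum number of unit distances among $n$ points of the Moser ring: it is at most $3n\log_3n$, and this is asymptotically sharp.
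\end{abstract}

\section{Introduction}

An \emph{embedding} of a graph is a placement of its vertices at distinct points of $\mathbb{R}^2$ in which every edge has length $1$.
It is \emph{faithful} if no other pair of vertices is at distance $1$.
A graph with an embedding is a \emph{unit-distance graph}, and $u(n)$ is the largest number of edges in such a graph on $n$ vertices.
Erd\H{o}s~\cite{Erdos} proved $u(n)=O(n^{3/2})$ by forbidding the single subgraph $K_{2,3}$, and Spencer, Szemer\'edi and Trotter~\cite{SST} improved this to $O(n^{4/3})$.
In 2026, OpenAI disproved Erd\H{o}s's conjecture that $u(n)=n^{1+o(1)}$~\cite{OpenAIlower}.
Sawin~\cite{Sawin} obtained $u(n)>n^{1.014}$ for infinitely many $n$, and this exponent has since been raised (see, e.g.,~\cite{Emmerich}).
OpenAI also proved $u(n)=O(n^{4/3-c})$ for some $c>0$~\cite{OpenAIupper}, and Solymosi~\cite{Solymosi} showed that one may take $c=1/(3.375\cdot10^{149})$.

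For small $n$, much more is known.
Alexeev, Mixon and Parshall~\cite{AMP} found $u(n)$ for all $n\leq21$, and two objects account for their answer.
The first is the list of $74$ minimal forbidden subgraphs on at most $9$ vertices, due to Globus and Parshall~\cite{GP}.
(A \emph{minimal forbidden subgraph} is a graph that is not unit-distance, although all of its proper subgraphs are.)
For $n\leq 21$, the largest number of edges in a graph avoiding this list is exactly $u(n)$.
The second is the \emph{Moser ring}
\[
M:=\mathbb{Z}[\omega_1,\omega_3]\subseteq\mathbb{C},
\qquad
\omega_1:=\frac{1+\sqrt{-3}}{2},
\qquad
\omega_3:=\frac{5+\sqrt{-11}}{6},
\]
in which Engel et al.~\cite{Engel} found all but one of the densest graphs.
The paper~\cite{AMP} ends by proposing that the list be extended and that the ring be explored further.

We study how far these two programs can go.
Let $\overline{u}_k(n)$ be the largest number of edges in an $n$-vertex graph whose subgraphs on at most $k$ vertices are all unit-distance.
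This is the best upper bound on $u(n)$ that forbidden subgraphs on at most $k$ vertices can give.
Let $u_M(n)$ be the largest number of unit distances among $n$ points of $M$.
Then $u_M(n)\leq u(n)\leq\overline{u}_k(n)$, and all three agree when $k=9$ and $n\leq21$.

\begin{theorem}[Main Result]\
\label{thm.main}
\begin{itemize}
\item[(a)]
For all $k\geq4$ and $n\geq16$,
\[
\overline{u}_k(n)\geq 2^{-13}\,k^{-5}\,n^{\frac43+\frac{4}{9k-12}}.
\]
Moreover, this is witnessed by a bipartite graph in which every induced subgraph on at most $k$ vertices has a faithful embedding, and is also the incidence graph of a set of distinct points and lines in the real plane.
\item[(b)]
There is a constant $c>0$ such that, for every $g$ and all sufficiently large $n$, at least $n^{cn}$ non-isomorphic minimal forbidden subgraphs have at most $n$ vertices, are bipartite, and have girth greater than $g$.
\item[(c)]
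For every $n\geq1$ we have $u_M(n)\leq3n\log_3n$, and
\[
u_M(n)=3n\log_3n-O(n\log\log n).
\]
\end{itemize}
\end{theorem}

The exponent in (a) is strictly greater than $4/3$ for every $k$.
So every finite list of forbidden subgraphs falls short of the bound in~\cite{SST} by a power of $n$.
It is expected in~\cite{AMP} that $\overline{u}_9(n)>u(n)$ for all $n\geq22$; part (a) shows that this happens for all large $n$ with any $k$ in place of $9$.
Since the embeddings are faithful, the second filter of~\cite{AMP} does not help either.
That filter looks for \emph{totally unfaithful} subgraphs, which force a non-adjacent pair to be at unit distance, and the graphs in (a) contain no such obstruction on at most $k$ vertices.
Combining (a) with~\cite{OpenAIupper} shows that, for some $\varepsilon>0$, even the list of all forbidden subgraphs on at most $n^\varepsilon$ vertices overestimates $u(n)$ by a power of $n$.
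The last clause of (a) shows that the Szemer\'edi--Trotter theorem~\cite{ST} likewise cannot be proved by excluding finitely many non-realizable configurations.

The closest earlier result to (c) that we know is due to Schwartz~\cite{Schwartz}, who used the subspace theorem to obtain the bound $n^{1+\varepsilon}$ when the unit vectors come from a multiplicative group of small rank.
Part (c) gives the order of growth and the leading constant for $M$.
We emphasize that Theorem~\ref{thm.main} concerns the reach of the two methods, and it does not improve either bound on the exponent of $u(n)$.

In Section~\ref{section:thin}, we identify a class of sparse graphs that always have faithful embeddings.
Section~\ref{section:evade} thins out a finite projective plane until all of its small subgraphs lie in this class, which proves (a).
Section~\ref{section:count} applies the same class to a sparse random graph to prove (b).
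Part (c) is proved in Section~\ref{section:moser} by sorting the unit vectors of $M$ according to a $3$-adic valuation.
Section~\ref{section:discuss} lists open questions.

\section{Embedding thin graphs}
\label{section:thin}

Write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$.
We call a graph $F$ \emph{thin} if it is bipartite, it has no $4$-cycle, and
\begin{equation}
\label{eq.thin}
2e(H)\leq3v(H)-3
\qquad
\text{for every nonempty subgraph $H$ of $F$.}
\end{equation}
Recall that a graph is \emph{$2$-degenerate} if each nonempty subgraph has a vertex of degree at most $2$.
By \eqref{eq.thin}, a thin graph is $2$-degenerate, and it remains so after any one edge is added.

We first realize a thin graph with points and lines, and then we bend the lines into unit circles.
Both steps perturb a system of independent constraints, as is standard in rigidity theory~\cite{AR}; Whiteley~\cite{Whiteley} studied independence for point--line incidences.

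Fix a bipartition $V(F)=P\sqcup L$.
A \emph{realization} of $F$ assigns distinct points of the real projective plane to $P$ and distinct lines to $L$, so that adjacent vertices are incident.
It is \emph{exact} if there are no other incidences.
Given a realization, we may choose an affine chart in which all of the points are finite and none of the lines is vertical or at infinity.
Write $p\in P$ as $(x_p,y_p)$ and $\ell\in L$ as $y=a_\ell x+b_\ell$.
Then $p$ lies on $\ell$ precisely when
\[
g_{p\ell}:=y_p-a_\ell x_p-b_\ell
\]
vanishes.
We view $g_{p\ell}$ as a function of all $2v(F)$ coordinates.

\begin{lemma}
\label{lem.independent}
At any realization of a $2$-degenerate bipartite graph, the gradients $\nabla g_{p\ell}$ indexed by its edges are linearly independent.
\end{lemma}

\begin{proof}
Suppose there is a nontrivial linear relation.
The edges with nonzero coefficient form a graph in which some vertex has degree $1$ or $2$.
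If this vertex is a point $p$, then the $(x_p,y_p)$-coordinates give a nontrivial relation among one or two vectors $(-a_\ell,1)$.
This is impossible, since distinct lines through $p$ have distinct slopes.
If the vertex is a line $\ell$, then the $(a_\ell,b_\ell)$-coordinates give a nontrivial relation among one or two vectors $(-x_p,-1)$.
This is also impossible, since distinct points on a non-vertical line have distinct first coordinates.
\end{proof}

\begin{lemma}
\label{lem.lines}
Every thin graph has an exact realization.
\end{lemma}

\begin{proof}
We induct on the number of vertices, the case of one vertex being trivial.
Let $F$ be thin, and take a vertex of degree at most $2$.
By projective duality, we may assume it is some $\ell\in L$.
Take an exact realization of the thin graph $F-\ell$.
If $\ell$ has at most one neighbor, assign it any unused line through its neighborhood.
If $\ell$ has two neighbors $p$ and $p'$, assign it the line through them.
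This line is unused: by exactness, any $\ell'$ already assigned to it would be adjacent to both $p$ and $p'$, giving a $4$-cycle in $F$.
Hence $F$ has a realization.

Now choose a realization of $F$ with as few incidences as possible, and suppose that some non-adjacent pair $p_0,\ell_0$ is incident.
Then we have a realization of $F+p_0\ell_0$, which is $2$-degenerate.
By Lemma~\ref{lem.independent}, the map whose components are the $g_{p\ell}$ for $p\ell\in E(F)\cup\{p_0\ell_0\}$ is a submersion at this realization.
So an arbitrarily small perturbation keeps $g_{p\ell}=0$ on $E(F)$ and makes $g_{p_0\ell_0}\neq0$.
A small enough perturbation keeps the points and lines distinct and creates no new incidence.
This contradicts our choice.
\end{proof}

\begin{lemma}
\label{lem.circles}
Every thin graph has a faithful embedding.
\end{lemma}

\begin{proof}
Let $z_0\in\mathbb{R}^{2v(F)}$ be the coordinate vector of an exact realization of $F$.
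For any coordinate vector $z$ and any $\varepsilon>0$, put
\[
Y_p:=\frac{x_p^2}{2}-y_p,
\qquad
B_\ell:=-\frac{a_\ell^2}{2}-b_\ell,
\]
and define $f\colon V(F)\to\mathbb{R}^2$ by
\[
f(p):=(\varepsilon x_p,\;\varepsilon^2Y_p),
\qquad
f(\ell):=(\varepsilon a_\ell,\;1+\varepsilon^2B_\ell).
\]
Since $(x_p-a_\ell)^2+2(B_\ell-Y_p)=2g_{p\ell}$, we have
\begin{equation}
\label{eq.bend}
\frac{\|f(p)-f(\ell)\|^2-1}{\varepsilon^2}
=2g_{p\ell}+\varepsilon^2(B_\ell-Y_p)^2.
\end{equation}
The right-hand side is a polynomial in $(z,\varepsilon)$.
For $p\ell\in E(F)$, these polynomials vanish at $(z_0,0)$, and by Lemma~\ref{lem.independent} their gradients in $z$ are independent there.
The implicit function theorem gives a common zero $z(\varepsilon)$ for every small $\varepsilon$, with $z(\varepsilon)\to z_0$ as $\varepsilon\to0$.

Define $f$ using $z(\varepsilon)$ for a small $\varepsilon>0$.
Every edge has length $1$.
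If $p$ and $\ell$ are not adjacent, then $g_{p\ell}(z_0)\neq0$, and so \eqref{eq.bend} is nonzero.
The set $f(P)$ lies within $O(\varepsilon)$ of $(0,0)$ and the set $f(L)$ lies within $O(\varepsilon)$ of $(0,1)$, so these sets are disjoint and neither contains a unit distance.
Finally, $f$ is injective on each part, because $f(p)$ determines $(x_p,y_p)$ and $f(\ell)$ determines $(a_\ell,b_\ell)$.
\end{proof}

\section{Evading forbidden subgraphs}
\label{section:evade}

It remains to find a dense graph whose small subgraphs are thin.
We use the deletion method of Erd\H{o}s.
If it is applied to a random subgraph of a complete bipartite graph, the $4$-cycles stop it at $n^{4/3}$ edges.
We therefore start from the incidence graph $\Gamma$ of the projective plane over $\mathbb{F}_q$.
This graph has no $4$-cycles, it has $2(q^2+q+1)\leq4q^2$ vertices, and it is $(q+1)$-regular, so it has at least $q^3$ edges.

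Subgraph counts in $\Gamma$ are affected by incidence theorems such as that of Pappus.
Fortunately, the only subgraphs we need to count are $2$-degenerate.
Call a nonempty graph $H$ \emph{critical} if $2e(H)\geq3v(H)-2$ and no proper nonempty subgraph of $H$ satisfies this inequality.
Every graph that violates \eqref{eq.thin} contains a critical subgraph.

\begin{lemma}
\label{lem.critical}
If $H$ is critical with $v$ vertices and $e$ edges, then $2\leq v\leq e$, and $\Gamma$ contains at most $4^vq^{2v-e}$ copies of $H$.
\end{lemma}

\begin{proof}
A single vertex is not critical, so $v\geq2$ and $2e\geq3v-2\geq2v$.
Deleting an edge gives a proper subgraph, so $2(e-1)\leq3v-3$.
Thus every nonempty subgraph of $H$, including $H$ itself, has average degree less than $3$, and $H$ is $2$-degenerate.
Order its vertices so that the $i$th vertex has $d_i\leq2$ earlier neighbors, and place them in $\Gamma$ in this order.
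If $d_i$ equals $0$, $1$ or $2$, then the $i$th vertex has at most $4q^2$, $q+1$ or $1$ possible images, respectively.
In each case this is at most $4q^{2-d_i}$, and $\sum_id_i=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
By Bertrand's postulate, there is a prime $q$ with $\sqrt n/4<q\leq\sqrt n/2$, so that $\Gamma$ has at most $n$ vertices.
Put
\[
\sigma:=\frac{k-4}{3k-4}\in[0,\tfrac13),
\qquad
\lambda:=\frac{1}{64k^5},
\]
and keep each edge of $\Gamma$ independently with probability $\lambda q^{-\sigma}$.
In expectation, at least $\lambda q^{3-\sigma}$ edges survive.

Let $H$ be critical with $v\leq k$ vertices and $e$ edges.
By Lemma~\ref{lem.critical}, the expected number of surviving copies of $H$ is at most $(4\lambda)^eq^{2v-(1+\sigma)e}$.
Since $e\geq(3v-2)/2$,
\[
2v-(1+\sigma)e
\leq3-\sigma+\frac{(v-4)-\sigma(3v-4)}{2}
\leq3-\sigma.
\]
The last step holds because the numerator is increasing in $v$ and vanishes at $v=k$.
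There are at most $k$ choices of $v$, and for each there are at most $k^{2e}$ graphs with $e$ edges.
So the expected number of surviving critical subgraphs on at most $k$ vertices is at most
\[
k\sum_{e\geq2}(4k^2\lambda)^e\,q^{3-\sigma}
\leq32k^5\lambda^2q^{3-\sigma}
=\frac{\lambda}{2}\,q^{3-\sigma}.
\]
Delete one edge from each of them.
For some outcome, the number of edges left is at least
\[
\frac{\lambda}{2}\,q^{3-\sigma}
\geq\frac{1}{128k^5}\cdot\frac{n^{(3-\sigma)/2}}{64}
=2^{-13}\,k^{-5}\,n^{\frac43+\frac{4}{9k-12}}.
\]
Add isolated vertices to bring the number of vertices to $n$.
The resulting graph is bipartite, it has no $4$-cycle, and it has no critical subgraph on at most $k$ vertices.
Hence each of its subgraphs on at most $k$ vertices is thin, and Lemmas~\ref{lem.lines} and~\ref{lem.circles} complete the proof.
\end{proof}

\section{Counting minimal forbidden subgraphs}
\label{section:count}

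A sparse random graph of large enough average degree is not unit-distance, so it contains a minimal forbidden subgraph.
We will see that any particular one is very unlikely to appear, and so there must be many.

We use the zero-pattern bound of R\'onyai, Babai and Ganapathy~\cite{RBG}: given $N$ polynomials of degree at most $d$ in $r$ variables, the set of those that vanish at a point takes at most $\binom{Nd+r}{r}$ values as the point varies.
Alon and Kupavskii~\cite{AK} used zero patterns in a similar way to count faithful unit-distance graphs.
We also use the estimate $\binom ab\leq(3a/b)^b$.
Throughout this section, $G$ is the random subgraph of $K_{m,m}$ in which each edge is kept independently with probability $\rho:=20/m$.

\begin{lemma}
\label{lem.random}
There is a constant $\gamma>0$ such that the following hold with probability tending to $1$ as $m\to\infty$:
\begin{itemize}
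\item[(i)] $10m\leq e(G)\leq30m$,
\item[(ii)] $G$ is not a unit-distance graph, and
\item[(iii)] every nonempty subgraph $H$ of $G$ with $2e(H)\geq3v(H)-2$ has $v(H)>\gamma m$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Chebyshev's inequality.

For (ii), each placement of the $2m$ vertices at distinct points determines the subgraph of $K_{m,m}$ formed by the pairs at unit distance.
Applying the zero-pattern bound to $m^2$ quadratics in $4m$ variables shows that at most $\binom{2m^2+4m}{4m}\leq(3m)^{4m}$ subgraphs arise in this way.
Each has at most $Cm^{3/2}$ edges for an absolute constant $C$, by Erd\H{o}s's bound~\cite{Erdos}.
If $G$ is unit-distance and satisfies (i), then it shares at least $10m$ edges with one of them.
This has probability at most
\[
(3m)^{4m}\binom{\lfloor Cm^{3/2}\rfloor}{10m}\rho^{10m}
\leq(3m)^{4m}\big(6Cm^{-1/2}\big)^{10m}
\longrightarrow0.
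\]

For (iii), a bipartite graph with $v\geq1$ vertices and $e$ edges has $e\leq v^2/4$.
So $2e\geq3v-2$ forces $v\geq6$, and then $e\geq4v/3$.
Put $r:=\lceil4v/3\rceil$.
For $v\leq m/60$, the probability that some $v$ vertices of $G$ span at least $r$ edges is at most
\[
\binom{2m}{v}\binom{v^2}{r}\rho^r
\leq\Big(\frac{6m}{v}\Big)^v\Big(\frac{60v}{m}\Big)^{4v/3}
=\Big(C'\big(v/m\big)^{1/3}\Big)^v,
\qquad
C':=6\cdot60^{4/3}.
\]
Choose $\gamma\leq1/60$ with $C'\gamma^{1/3}\leq1/2$.
For $v\leq\gamma m$, this bound is at most $2^{-v}$, and for each fixed $v$ it tends to $0$.
Thus its sum over $6\leq v\leq\gamma m$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
We may assume $g\geq4$.
Put $m:=\lfloor n/2\rfloor$.
There are at most $m^{2j}$ cycles of length $2j$ in $K_{m,m}$, and the absence of a given cycle is a decreasing event.
Decreasing events are positively correlated by Harris's inequality~\cite{Harris}, so $G$ has girth greater than $g$ with probability at least
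\[
\prod_{j=2}^{g}(1-\rho^{2j})^{m^{2j}},
\]
which tends to a positive limit.
Hence, for all large $m$, with probability at least some $c_g>0$ the graph $G$ has girth greater than $g$ and satisfies (i)--(iii).

On this event, $G$ contains a minimal forbidden subgraph $F$.
It is bipartite with girth greater than $g$.
It is also connected, since a disjoint union of unit-distance graphs is unit-distance.
By Lemma~\ref{lem.circles}, $F$ is not thin, so it has a nonempty subgraph $H$ with $2e(H)\geq3v(H)-2$.
By (iii), $v(H)>\gamma m$.
Since $F$ is connected, its remaining vertices can be added to $H$ one at a time, each with at least one new edge.
Therefore
\begin{equation}
\label{eq.excess}
v(F)\leq2m,
\qquad
e(F)\leq30m,
\qquad
e(F)-v(F)\geq e(H)-v(H)\geq\frac{\gamma m}{2}-1.
\end{equation}
On the other hand, any fixed graph $F$ satisfying the bounds in \eqref{eq.excess} appears in $G$ with probability at most
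\[
(2m)^{v(F)}\rho^{e(F)}
\leq2^{2m}\,20^{30m}\,m^{1-\gamma m/2}.
\]
By the union bound, there are at least $c_g\,2^{-2m}\,20^{-30m}\,m^{\gamma m/2-1}$ non-isomorphic minimal forbidden subgraphs of the required kind.
This exceeds $n^{\gamma n/5}$ for all large $n$.
\end{proof}

\section{Counting unit distances in the Moser ring}
\label{section:moser}

Put $K:=\mathbb{Q}(\sqrt{-3},\sqrt{-11})\subseteq\mathbb{C}$.
The Moser ring is contained in $R:=\mathcal{O}_K[1/3]$, and we prove the upper bound for all of $R$.
The prime $3$ ramifies in $\mathbb{Q}(\sqrt{-3})$ and splits in $\mathbb{Q}(\sqrt{-11})$.
Hence $3\mathcal{O}_K=\mathfrak{p}^2\overline{\mathfrak{p}}^2$, where $\mathfrak{p}$ and its complex conjugate $\overline{\mathfrak{p}}$ are distinct primes with residue field $\mathbb{F}_3$.
Let $\nu$ denote the valuation at $\mathfrak{p}$, and put $I_j:=\{z\in K:\nu(z)\geq j\}$, so that $I_j/I_{j+1}$ has order $3$.
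Since $K/\mathbb{Q}$ is abelian, an element of $K$ of modulus $1$ has all of its conjugates of modulus $1$.
We call such elements \emph{unit vectors}.

\begin{lemma}
\label{lem.levels}
For every $j\in\mathbb{Z}$, each nonzero class of $I_j/I_{j+1}$ contains at most three unit vectors of $R$.
\end{lemma}

\begin{proof}
Let $z\in R$ satisfy $z\overline z=1$ and $\nu(z)=j$.
Then $z$ is a unit of $R$, and it generates the fractional ideal $\mathfrak{p}^j\overline{\mathfrak{p}}^{-j}$.
The quotient of two such elements is an algebraic integer with all conjugates of modulus $1$, so it is a root of unity by Kronecker's theorem.
The roots of unity in $K$ are the six powers of $\omega_1$; any more would force $K$ to be the twelfth cyclotomic field, which is unramified at $11$.
These six roots map onto $\mathbb{F}_3^\times=\{\pm1\}$, so exactly three are congruent to $1$ modulo $\mathfrak{p}$.
\end{proof}

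The upper bound now follows from an induction familiar from the edge-isoperimetric problem for Hamming graphs (see~\cite{Lindsey}).
It rests on the following inequality, in which $0\log_30:=0$.

\begin{lemma}
\label{lem.entropy}
If $n_1\geq n_2\geq n_3\geq0$ and $n=n_1+n_2+n_3$, then
\[
n_2+2n_3\leq n\log_3n-\sum_{i=1}^3n_i\log_3n_i.
\]
\end{lemma}

\begin{proof}
The right-hand side $\Phi(n_1,n_2,n_3)$ is $n$ times the base-$3$ entropy of $(n_i/n)_i$.
It is concave and homogeneous of degree $1$, and hence superadditive.
Write
\[
(n_1,n_2,n_3)=(n_1-n_2)(1,0,0)+(n_2-n_3)(1,1,0)+n_3(1,1,1).
\]
The values of $\Phi$ at these three vectors are $0$, $\log_34>1$ and $3$.
Thus $\Phi(n_1,n_2,n_3)\geq(n_2-n_3)+3n_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(c)]
We show by induction that every $n$-point set $X\subseteq R$ has at most $3n\log_3n$ unit distances.
This is clear for $n=1$.
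For $n\geq2$, let $j$ be the least valuation of a difference of two points of $X$.
Then $X$ lies in one coset of $I_j$, and the three cosets of $I_{j+1}$ within it split $X$ into parts of sizes $n_1\geq n_2\geq n_3$.
By the choice of $j$, we have $n_1<n$.
Lemma~\ref{lem.levels} shows that each point has at most three neighbors in each of the other parts.
Counting the edges between two parts from the smaller part, we find at most $3(n_2+2n_3)$ edges between different parts.
By induction and Lemma~\ref{lem.entropy}, the total is at most
\[
3\sum_{i=1}^3n_i\log_3n_i+3(n_2+2n_3)\leq3n\log_3n.
\]

For the lower bound, consider
\[
\eta:=(2\omega_1-1)(1-\omega_3)=\frac{\sqrt{33}+\sqrt{-3}}{6}\in M.
\]
Direct calculation gives
\begin{equation}
\label{eq.eta}
|\eta|=1,
\qquad
\eta^2=\omega_3,
\qquad
\sqrt{-3}\,\eta^2=\sqrt{-3}-\eta.
\end{equation}
For $j\geq1$, put $\Lambda_j:=\sum_{i=0}^j\mathbb{Z}[\omega_1]\eta^i\subseteq M$.
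Since $\eta\notin\mathbb{Q}(\sqrt{-3})$, the group $\Lambda_1$ has rank $4$.
By \eqref{eq.eta}, the cyclic $\mathbb{Z}[\omega_1]$-module $\Lambda_{j+1}/\Lambda_j$ is annihilated by $\sqrt{-3}$, so it has order at most $3$.
Hence
\[
D_j:=[\Lambda_j:\Lambda_1]\leq3^{j-1}.
\]
Also, $\Lambda_j$ contains the $6(j+1)$ unit vectors $\omega_1^a\eta^i$ with $0\leq a\leq5$ and $0\leq i\leq j$.
They are distinct because $\omega_3$, having minimal polynomial $3x^2-5x+3$, is not a root of unity.

Take coordinates on $K$ with respect to a fixed $\mathbb{Z}$-basis of $\Lambda_1$.
The coordinates of an element are fixed linear functions of its four conjugates.
So there is an integer $C$ that bounds the absolute value of every coordinate of every unit vector.
For an integer $T>2C$, let $X$ be the set of points of $\Lambda_j$ with all coordinates in $[0,T)$.
Then $|X|=T^4D_j$.
Exactly $(T-2C)^4D_j$ of these points have all coordinates in $[C,T-C)$, and each of those has at least $6(j+1)$ neighbors in $X$.
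Thus $X$ has at least $3(j+1)(1-2C/T)^4|X|$ unit distances.

Given a large $n$, take $T:=\lceil\log n\rceil$ and $j:=1+\lfloor\log_3(n/T^5)\rfloor$, so that $|X|\leq n/T$.
Take $\lfloor n/|X|\rfloor$ disjoint integer translates of $X$, and add arbitrary points of $M$ to reach $n$ points.
This gives
\[
u_M(n)\geq3(j+1)\Big(1-\frac{2C}{T}\Big)^4\Big(1-\frac1T\Big)n
=3n\log_3n-O(n\log\log n).
\qedhere
\]
\end{proof}

Since the upper bound has no error term, it gives explicit values of $n$ for which the Moser ring contains no densest graph.

\begin{example}
Put $N:=7\cdot13\cdot19\cdot31\cdot37=1983163$.
All five primes split in $\mathbb{Z}[\omega_1]$, so exactly $6\cdot2^5=192$ elements $a+b\omega_1$ have norm $N$.
Each of them satisfies $|a|,|b|\leq\sqrt{4N/3}<1700$.
Consider the $n=10^8$ points $a+b\omega_1$ with $0\leq a,b<10^4$, scaled by $N^{-1/2}$.
They determine at least $96\cdot8300^2>66n$ unit distances.
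Meanwhile, $u_M(n)\leq3n\log_3n<51n$.
\qed
\end{example}

\section{Discussion}
\label{section:discuss}

We showed that the two tools which determine $u(n)$ for $n\leq21$ each miss it by a power of $n$ for infinitely many $n$.
Several questions remain.

First, what is the limiting exponent of $\overline{u}_k(n)$ as $k\to\infty$?
By Theorem~\ref{thm.main}(a) and Erd\H{o}s's bound, it lies between $4/3$ and $3/2$.
Thin graphs alone cannot raise the lower end.
Indeed, Janzer~\cite{Janzer} showed that for every $\varepsilon>0$ there is a $3$-regular bipartite graph with Tur\'an number $O(n^{4/3+\varepsilon})$, and a $3$-regular graph is not thin.
Progress therefore requires real embeddings of graphs of minimum degree $3$.
A natural first case is whether every cubic bipartite graph of large girth is unit-distance.

Next, is the number of minimal forbidden subgraphs on $n$ vertices at most $n^{O(n)}$?
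This would follow if every such graph had $O(n)$ edges.
Finally, it would be interesting to find the least $n$ with $u_M(n)<u(n)$.
We now know that it lies between $22$ and $10^8$.

\end{document}
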